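# A square-root law for inverse velocity statistics in two dimensional turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exit distances of the velocity in the stationary two dimensional Navier–Stokes equations with linear friction and smooth white-in-time forcing, as the viscosity vanishes. Simulations by Biferale, Cencini, Lanotte and Vergni indicated that the exponents $\chi(p)$ of the exit-distance moments depart from the bifractal law of random-phase signals. We prove such a departure from the equations, for every positive friction, with the forcing band and hyperviscosity of those simulations. With ordinary viscosity and all modes forced, we determine the exponents up to an additive constant: $\chi(p)=\sqrt{2p}+O(1)$. In the limit of strong friction they converge, uniformly in $p$, to an explicit polygon with infinitely many corners.

## I. Introduction

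Intermittency has two sides. Intense bursts shape the tails of the distribution of velocity increments, and unusually quiet regions shape its core. The quiet regions are probed by *inverse statistics* [1,2]: one fixes a threshold $\delta$ and measures the distance needed for the velocity to change by that amount. The moments of this distance scale as $\delta^{\chi(p)}$.

This observable suits the enstrophy cascade, where ordinary structure functions see only the linear part of the increments. For a random-phase signal with spectrum $k^{-\alpha}$, $3\le\alpha<5$, Biferale and coworkers [3,4] obtained
$$
\chi_{\rm bf}(p)=\min\Big(p,\;1+\frac{p-1}{h}\Big),\qquad h=\frac{\alpha-1}{2}. \tag{1}
$$
The main finding of [4] is numerical: turbulent fields deviate from (1), and appear to carry a whole family of exponents $h$. In [3] it was suggested that this might be understood through Lagrangian stretching and the drag.

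Later work on flows with linear friction has concentrated on direct statistics. The spectral slope and the vorticity structure functions are described, within a passive-scalar approximation, by the distribution of finite-time Lyapunov exponents [5–8]. Rigorous work has shown that enstrophy dissipation vanishes in the inviscid limit [9,10], and that finite dimensional projections of the flow have densities at fixed viscosity [11,12]. We know of no derivation of inverse exponents from the equations of motion.

Here we prove, with no closure assumption, that
$$
\chi_*(p)\le\chi(p)\le\chi_*(p)+\Gamma,\qquad 
\chi_*(p)=\min_{k=0,1,2,\dots}\Big(\frac{p}{k+1}+\frac k2\Big), \tag{2}
$$
with $\Gamma$ independent of $p$. Since $\sqrt{2p}-\frac12\le\chi_*(p)\le\sqrt{2p}$, the upper bound excludes (1) for every $h$. The hypotheses for each bound are given in Theorem 2.

Section II sets up the equations. Section III states the results and reduces them to estimates on the probability of flat segments. Sections IV and V bound this probability from below and from above. Section VI discusses what remains open.

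## II. Two dimensional turbulence with linear friction

On the torus of side $2\pi$ we consider mean-zero solutions of
$$
d\omega+(u\cdot\nabla\omega+D\omega)\,dt=dW,\qquad D=\beta+\nu(-\Delta)^q,\qquad u=K\omega:=\nabla^\perp\Delta^{-1}\omega . \tag{3}
$$
Here $\beta>0$, $0<\nu\le1$, $q\ge1$ is an integer and $\nabla^\perp=(-\partial_2,\partial_1)$. The forcing is
$$
W=\sum_{\mathbf k}\sigma_{\mathbf k}\big(B_{\mathbf k}(t)\cos \mathbf k\cdot x+B'_{\mathbf k}(t)\sin \mathbf k\cdot x\big),
$$
with independent Brownian motions and one term for each pair $\pm\mathbf k$. The amplitudes do not depend on $\nu$ and decay faster than any power.

We assume that the forced set $\mathcal K=\{\mathbf k:\sigma_{\mathbf k}\ne0\}$ contains the band $4<|\mathbf k|\le6$. Runs A, B and C of [4] correspond to this band with $q=4$.

We say that the forcing has *order* $N$ if no nonzero polynomial of degree at most $N$ vanishes on $\mathcal K$. If all modes are forced, it has every order. The band alone has order 7. Indeed, its rows $k_2=4,-4,5,-5,3,-3,2,-2$ contain $8,8,7,7,6,6,4,4$ points. A polynomial of degree at most 7 vanishing on them can be divided successively by the equations of all eight rows, so it is zero.

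For $\nu>0$, solutions are global and pathwise unique, and stationary measures exist and are carried by smooth fields (see [13] for the standard theory). We fix any stationary measure for each $\nu$. The enstrophy balance gives
$$
\mathbb E\|\omega\|_{L^2}^2\le C. \tag{4}
$$
For $q=1$ and even $M$, Itô's formula bounds the drift of $\|\omega\|_{L^M}^M$ by $-M\beta\|\omega\|_{L^M}^M+C\|\omega\|_{L^M}^{M-2}$. Stationarity and the Burkholder and Calderón–Zygmund inequalities then give
$$
\mathbb E\sup_{t\le1}\|u(t)\|_{W^{1,M}}^{j}\le C_{M,j}\qquad\text{for all finite }M,j. \tag{5}
$$
**All constants in this paper are independent of $\nu$.** We write $\|\cdot\|_m$ for the $H^m$ norm.

## III. Inverse statistics

### A. Exit distances and flat segments

Fix a component $c\in\{1,2\}$, longitudinal or transverse, and put
$$
f(s)=u_c(x+s\mathbf e_1)-u_c(x).
$$
Let $r_f$ and $r_b$ be the first positive values of $s$ at which $|f(s)|$ and $|f(-s)|$ reach $\delta$, capped at $\pi$. Define
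$$
T^{(p)}_\nu(\delta)=\big\langle (r_f+r_b)^p\big\rangle,\qquad 
\Pi_\nu(r,\delta)={\rm Prob}\Big(\max_{0\le s\le r}|f(s)|<\delta\Big).
$$
Both averages are over the stationary ensemble and a uniformly chosen point $x$.

Inertial-range exponents are obtained by sending $\nu$ to zero first. We do not assume that limits exist, and set
$$
\chi_-(p)=\liminf_{\delta\to0}\frac{\log\limsup_{\nu\to0}T_\nu^{(p)}(\delta)}{\log\delta},\qquad
\chi_+(p)=\limsup_{\delta\to0}\frac{\log\liminf_{\nu\to0}T_\nu^{(p)}(\delta)}{\log\delta}.
$$
Thus $\chi_-\le\chi_+$.

A simple count suggests the answer. A smooth function stays within $r^h$ over a distance $r$ when its $j$th derivative is $O(r^{h-j})$ for every $j<h$. If the derivatives have a joint density, this has probability of order $r^{\kappa(h)}$, where
$$
\kappa(h)=\sum_{j\ge1}(h-j)_+ .
$$
The resulting competition between degeneracies resembles Berry's theory of twinkling exponents [14]. The count is only a guide, since we assume no smoothness of the turbulent field as $\nu\to0$.

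### B. Results

**Theorem 1.**

(a) *For every $q$ and $\beta$ there is $\Gamma<\infty$, depending only on $q$, $\beta$ and the forcing, with the following property. For $h>1$ and $\epsilon>0$ there are $r_0,\nu_0>0$ such that*
$$
\Pi_\nu(r,r^h)\ge r^{\kappa(h)+\Gamma h+\epsilon}\qquad(r\le r_0,\ \nu\le\nu_0).
$$
*At fixed forcing, one can take $\Gamma\to0$ as $\beta\to\infty$.*

(b) *Let $q=1$ and let the forcing have order $N$. For $1<h\le N$ and $\epsilon>0$ there is $r_0>0$ such that*
$$
\Pi_\nu(r,r^h)\le r^{\kappa(h)-\epsilon}\qquad(r\le r_0,\ \nu\le r^2).
$$
*The same holds for backward segments.*

**Theorem 2.** *Let $p>0$.*

(a) *For every $q$ and $\beta$, $\ \chi_+(p)\le\min\big(p,\ \chi_*(p)+\Gamma\big)$.*

(b) *If $q=1$ and the forcing has order $N$, then $\chi_-(p)\ge\min\big(\chi_*(p),\ (N-1)/2\big)$.*

Part (a) applies to the equations of runs A, B and C of [4]. It gives $\chi_+(p)/p\to0$, whereas $\chi_{\rm bf}(p)/p\to1/h$.

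For $q=1$ the two parts combine as follows.

* One has $\chi_\pm(p)=p$ for $p\le1$. With the band alone, (2) holds for $p\le6$, because $\chi_*(6)=3$.
* With all modes forced, (2) holds for all $p$, so that
$$
\sqrt{2p}-\tfrac12\le\chi_-(p)\le\chi_+(p)\le\sqrt{2p}+\Gamma .
$$
No minimum of finitely many affine functions satisfies these bounds. Infinitely many exponents $h$ are therefore needed.
* With all modes forced, $\chi_\pm\to\chi_*$ uniformly in $p$ as $\beta\to\infty$. The limit has corners at $p=1,3,6,10,\dots$ In particular, $\chi_*$ is the best lower bound valid for all frictions.

### C. From flat segments to moments

We deduce Theorem 2 from Theorem 1.

Use $T_\nu^{(p)}(\delta)\ge r^p\,\Pi_\nu(r,\delta)$ with $\delta=r^{k+1}$, $k\ge1$. Since $\kappa(k+1)=k(k+1)/2$, we get
$$
\chi_+(p)\le \frac p{k+1}+\frac k2+\Gamma .
$$
By (4), the maximal function of $\partial_1u_c$ along horizontal lines is bounded by a constant with probability at least $1/2$. On that event $r_f\ge\delta/C$. Hence $\chi_+(p)\le p$, which also covers $k=0$.

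For (b), take a grid $1=h_0<\dots<h_I=N$ and put $r_i=\delta^{1/h_i}$. Then
$$
\langle r_f^p\rangle\le\delta^p+\sum_{i<I}r_{i+1}^p\,\Pi_\nu(r_i,\delta)+\pi^p\,\Pi_\nu(r_I,\delta),
$$
and likewise for $r_b$. Apply Theorem 1(b) for $\nu\le\delta^2$ and refine the grid. This gives
$$
\chi_-(p)\ge\min\Big(\min_{1\le h\le N}\frac{p+\kappa(h)}h,\ \frac{\kappa(N)}N\Big).
$$
The function $(p+\kappa(h))/h$ is monotone between consecutive integers, so its minimum is at least $\chi_*(p)$. Finally $\kappa(N)/N=(N-1)/2$. ∎

## IV. Laminar events

We now prove Theorem 1(a). Friction erases the past in a time of order $\log(1/\delta)$. During that time we require the forcing to keep one fluid particle unstretched. This has a probability cost per unit time that does not depend on $h$, and it makes the flow near the particle smooth to all orders. A last push then tunes the derivatives.

### A. Basic estimates

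For a path $V$ on $[0,1]$ with $V(0)=0$, put
$$
[V]_m=\sum_{\mathbf k}|\mathbf k|^m\max_t|\hat V(\mathbf k,t)|.
$$
Write $W_i(t)=W(i+t)-W(i)$ and $z(t)=\int_0^te^{-D(t-s)}dW(s)$. Integrating by parts in each mode and summing a geometric series gives the pathwise bound
$$
\|z\|_m\le C\sup_i[W_i]_m. \tag{6}
$$

We use two standard facts about Gaussian measures [15]. Every $[\cdot]_m$-ball centered at a Cameron–Martin path has positive probability. Also, for a symmetric set $S$ and a Cameron–Martin path $Y$,
$$
\mathbb P(W_i-Y\in S)\ge e^{-|Y|_{CM}^2/2}\,\mathbb P(W_i\in S). \tag{7}
$$

For $m\ge3$ one has $|\langle Ka\cdot\nabla b,b\rangle_m|\le C\|a\|_m\|b\|_m^2$ and $\|Ka\cdot\nabla b\|_m\le C\|a\|_m\|b\|_{m+1}$. Therefore $w=\omega-z$ obeys
$$
\tfrac{d}{dt}\|w\|_m\le-\beta\|w\|_m+C_m(\|w\|_m+\|z\|_{m+1})^2 .
$$
Consequently there is $\varepsilon_m>0$ such that, whenever $\|\omega(0)\|_m$ and $\sup\|z\|_{m+1}$ are at most $\varepsilon_m$,
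$$
\|\omega(t)-z(t)\|_m\le e^{-\beta t/2}\|\omega(0)\|_m+C_m\sup\|z\|_{m+1}^2. \tag{8}
$$

Finally, two solutions with the same forcing satisfy
$$
\tfrac d{dt}\|\omega-\tilde\omega\|_0\le\big(\|\nabla\tilde\omega\|_{L^\infty}-\beta\big)\|\omega-\tilde\omega\|_0. \tag{9}
$$
Only one of them needs to be regular. Fix $\varepsilon_0\le\varepsilon_3$ such that $\|a\|_3\le2\varepsilon_0$ implies $\|\nabla a\|_{L^\infty}\le\beta/2$.

### B. Keeping a particle unstretched

Fix $h>1$ and $0<\epsilon<1/4$. Put $n=\lfloor h\rfloor$, choose an integer $m\ge(n+3)/\epsilon$, and set
$$
\delta=r^h,\qquad L=\lceil(4/\beta)\log(1/\delta)\rceil .
$$
Let $\tilde\omega$ solve (3) with $\tilde\omega(0)=0$. For a point $a$, define a particle path and its deformation matrix by
$$
\dot X=\tilde u(X,t),\quad X(0)=a,\qquad \dot F=\nabla\tilde u(X,t)F,\quad F(0)=I .
$$
Since $\det F=1$, the operator norms of $F$ and $F^{-1}$ agree. We constrain the forcing in three stages.

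**Lemma 1 (first stage).** *There is $\gamma$, independent of $h,\epsilon,a,L$, and an event of probability at least $e^{-\gamma L}$, determined by the forcing on $[0,L]$, on which*
$$
\|\tilde\omega\|_3\le\varepsilon_0,\quad |F|\le2\quad\text{on }[0,L],\qquad [W_i]_j\le C_j\quad\text{for all }j\text{ and }i<L .
$$

*Proof.* The forced vectors $(5,0)$, $(-2,5)$, $(3,5)$ are pairwise non-parallel. Hence each traceless matrix $A$ equals $\nabla K\phi_A(0)$ for a combination $\phi_A$ of the three corresponding cosines, linear in $A$. Let
$$
b(t)=6t(1-t),\qquad \int_0^1b\,dt=1 .
$$
At time $i$, let $A_i$ be the traceless part of $I-F(i)$. Put $\phi_i=\phi_{A_i}(\cdot-X(i))$ and $Y_i=\int_0^t(\partial_s+D)(b\phi_i)\,ds$. We require
$$
W_i-Y_i\in S_\eta:=\{V:\ [V]_4\le\eta,\ \ [V]_j\le R_j\ \text{for all } j\ge5\}.
$$
Given $\eta$, the $R_j$ are chosen so large that $\mathbb P(W_i\in S_\eta)>0$.

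Suppose that $|F-I|\le M_0\eta$ at all integer times up to $i$, where $M_0\ge1$, $M_0^2\eta\le1$ and $\eta$ is small. The linear response to $Y_i$ is exactly $b\phi_i$, which vanishes at both ends of the interval. By (6) and (8), on $[i,i+1]$,
$$
\|\tilde\omega-b\phi_i\|_3\le C\eta,\qquad |X-X(i)|\le CM_0\eta,\qquad \nabla\tilde u(X,t)=bA_i+O(\eta),
$$
with constants independent of $M_0$. Hence $F(i+1)=(I+A_i+O(\eta))F(i)$.

The identity $\det F(i)=1$ gives ${\rm tr}(F(i)-I)=O(M_0^2\eta^2)$. Thus $|F(i+1)-I|\le C_1\eta$, with $C_1$ independent of $M_0$. Taking $M_0=\max(1,C_1)$ and then $\eta$ small closes the induction and gives the stated bounds.

Each $Y_i$ is determined by the past and has bounded Cameron–Martin norm. By (7), each step has conditional probability at least a fixed number $e^{-\gamma}$. ∎

**Second stage.** For the next $L'=\lceil B\log L\rceil$ unit intervals we require $[W_i]_{m+1}\le\eta'$. The large constant $B$ and the small constant $\eta'$ will be fixed later, independently of $L$. The conditional probability is at least $L^{-C}$.

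By (8), $\|\tilde\omega(L+t)\|_3\le\varepsilon_0e^{-\beta t/2}+C\eta'$. If $\eta'$ is small in terms of $B$, it follows that $\|\tilde\omega\|_3\le2\varepsilon_0$ and $|F|\le CL$ throughout this stage.

Let $\hat\omega$ be the solution that starts from zero at time $L$. At time $L+L'$, for large $L$, (8) and (9) give
$$
\|\hat\omega\|_m+\|\tilde\omega\|_3\le C\eta',\qquad \|\tilde\omega-\hat\omega\|_0\le CL^{-\beta B/2}. \tag{10}
$$

### C. Tuning the derivatives

The third stage lasts one unit of time and ends at $t_*=L+L'+1$. In this subsection time is measured from its start. By homogeneity of the forcing, we may place the particle at the origin at that time.

We linearize about a flow that leaves rest and returns to it. This is Coron's return method [16], used for forcing on few modes by Nersesyan [17]. Take
$$
\bar\omega=b(t)\cos5x_1,\qquad \bar u=\big(0,\tfrac15b(t)\sin5x_1\big).
$$
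At $\nu=0$ this solves (3) with forcing path $Z_0=\int_0^t(\partial_s+\beta)\bar\omega\,ds$. The linearized equation is
$$
\partial_t\vartheta+\bar u\cdot\nabla\vartheta+K\vartheta\cdot\nabla\bar\omega+\beta\vartheta=\dot Z,\qquad\vartheta(0)=0. \tag{11}
$$

**Lemma 2.** *There are smooth paths $Z_1,\dots,Z_n$, in the modes $\pm(-2,5)$ and $\pm(3,5)$, whose responses satisfy $\partial_1^j(K\vartheta_i(1))_c(0)=\delta_{ij}$ for $1\le i,j\le n$.*

*Proof.* Otherwise there is a nonzero polynomial $P$ such that the functional $\Lambda(\vartheta)=P(\partial_1)(K\vartheta)_c(0)$ annihilates every reachable final state. Let $\mathcal U$ be the propagator of (11). For $j\in\mathbb Z$, put
$$
\mathbf k_j=(5j-2,5),\qquad g_j(s)=\Lambda\big(\mathcal U(1,s)e^{i\mathbf k_j\cdot x}\big).
$$
Then $g_0=g_1=0$ on $[0,1]$. Direct substitution gives
$$
g_j'=\beta g_j+\frac b2\Big(1-\frac{25}{|\mathbf k_j|^2}\Big)(g_{j+1}-g_{j-1}).
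$$
The coupling is nonzero for $0<s<1$, so every $g_j$ vanishes. Both components of $Ke^{i\mathbf k_j\cdot x}$ are nonzero. Letting $s\to1$ gives $P(i(5j-2))=0$ for all $j$, a contradiction. ∎

Decompose the forcing on this interval as
$$
Z_0+\sum_{j=1}^n\xi_jZ_j+V,
$$
by Cameron–Martin projection onto $Z_1,\dots,Z_n$. The vector $\xi$ is a nondegenerate Gaussian, independent of $V$. We require $[V]_{m+1}\le\eta'$, which has positive probability. We also take $|\xi|\le\rho_0$, with $\rho_0$ small, and $\nu\le\eta'$.

The smooth field $\Omega=\bar\omega+\sum\xi_j\vartheta_j$ solves (3), with $V=0$, up to a residual $O(|\xi|^2+\nu)$ in every Sobolev norm. Let $w$ be $\hat\omega-\Omega$ minus the linear response to $V$. The product estimates of Section IV A give
$$
\tfrac d{dt}\|w\|_m\le C\big(\|w\|_m+\|w\|_m^2+|\xi|^2+\eta'\big).
$$
The same holds for $\tilde\omega$ in $H^3$. With (10), we obtain throughout the stage
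$$
\|\hat\omega-\Omega\|_m+\|\tilde\omega-\Omega\|_3\le C(|\xi|^2+\eta'). \tag{12}
$$
Since $\bar u$ vanishes at the origin, $|X|\le C(|\xi|+\eta')$. The bound $|F|\le CL$ and the second bound in (10) persist until $t_*$.

### D. Smoothness near the particle

**Lemma 3.** *Under the constraints of the three stages, for large $L$,*
$$
\|\tilde u(t_*)\|_{H^m(\{|x-X(t_*)|<L^{-7}\})}\le L^A,
$$
*where $A$ depends only on $m$ and $q$.*

*Proof.* On $[0,t_*]$ we have $\|\tilde\omega\|_3+\|z\|_{m+1}\le C$ and $|F|\le CL$, and $t_*\le2L$. In this proof, $\lesssim$ allows a factor that is a power of $L$, with exponent depending only on $m,q$.

Use the area-preserving coordinates $y=F^{-1}(x-X)$. Sobolev norms in $x$ and $y$ are equivalent up to such factors. The field $w=\tilde\omega-z$ obeys
$$
(\partial_t+U\cdot\nabla_y+D)w=-\tilde u\cdot\nabla_xz,\qquad 
U=F^{-1}\big(\tilde u(X+Fy)-\tilde u(X)-\nabla\tilde u(X)Fy\big).
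$$
The field $U$ is divergence free and $|\nabla_yU|\le CL^3|y|$. With $\rho=L^{-5}$, on $|y|\le2\rho$ we therefore have
$$
|\nabla_yU|\le CL^{-2},\qquad|U|\le CL^{-2}\rho. \tag{13}
$$

Let $\mathcal B_j=\{|y|<(1+1/j)\rho\}$. We prove by induction, for $3\le j\le m$, that
$$
\sup_t\|w\|^2_{H^j(\mathcal B_j)}+\nu\int_0^{t_*}\|w\|^2_{H^{j+q}(\mathcal B_j)}\,dt\lesssim1. \tag{14}
$$
The case $j=3$ is the global energy inequality.

Assume (14) for $j-1$. Choose $1+1/j<s'<s''<1+1/(j-1)$, and a smooth nonincreasing function $\varphi$ equal to 1 below $s'$ and to 0 above $s''$. Put
$$
\zeta=\varphi\big(|y|/\rho+tL^{-3/2}\big).
$$
For large $L$, $\zeta=1$ on $\mathcal B_j$, and (13) gives $(\partial_t+U\cdot\nabla_y)\zeta\le0$. Its support lies in $\mathcal B'=\{|y|\le s''\rho\}$. Interior regularity for $\Delta\tilde u=\nabla^\perp\tilde\omega$ gives
$$
\|\tilde u\|_{H^j(\mathcal B')}\lesssim1. \tag{15}
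$$

Apply $\partial_y^\alpha$, $|\alpha|=j$, to the equation; this derivative commutes with $D$. Test against $\zeta^{2q}g$, where $g=\partial_y^\alpha w$. Besides transport and friction, which have the favorable sign, there are four kinds of term.

* Terms with exactly one derivative on $U$ are bounded pointwise by $CL^{-2}|\nabla_y^jw|$.
* Terms with at least two derivatives on $U$ are products of derivatives of $\nabla^2U$ and $\nabla w$, of total order $j-2$. Both fields are controlled in $H^{j-2}(\mathcal B')$, and $j-2\ge2$. The Sobolev product inequality bounds these terms in $L^2$ by a power of $L$.
* The source $\partial_y^\alpha(\tilde u\cdot\nabla_xz)$ has the same bound, by (15).
* Integration by parts and Young's inequality give
$$
\nu\int\zeta^{2q}g\,(-\Delta_x)^qg\ge\frac\nu2\int\zeta^{2q}|\nabla_x^qg|^2-\nu L^{C}\|w\|^2_{H^{j-1+q}(\mathcal B_{j-1})}.
$$
The time integral of the last term is controlled by the induction hypothesis.

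Thus $E=\sum_\alpha\|\zeta^q\partial_y^\alpha w\|_{L^2}^2$ satisfies
$$
\dot E+\nu\sum_\alpha\|\zeta^q\nabla_x^q\partial_y^\alpha w\|_{L^2}^2\le CL^{-1}E+R(t),\qquad\int_0^{t_*} R\,dt\lesssim1 .
$$
Since $E(0)=0$ and $t_*\le2L$, Gronwall's inequality proves (14). Finally, $\mathcal B_m$ contains the ball in the statement, so (15) with $j=m$ proves the lemma. ∎

We will use the following consequence of interpolation and the choice of $m$. On a ball of radius comparable to $L^{-7}$,
$$
\|G\|_{H^m}\le2L^A,\quad \|G\|_{L^2}\le1\quad\Longrightarrow\quad\|G\|_{C^{n+1}}\le L^{A'}\|G\|_{L^2}^{1-\epsilon}. \tag{16}
$$
The exponent $A'$ does not depend on $B$, $\rho_0$ or $\eta'$.

### E. The probability of a flat segment

Freeze $V$ and the first two stages, and consider
$$
J(\xi)=\big(\partial_1^j\tilde u_c(X(t_*),t_*)\big)_{1\le j\le n}.
$$
Choose $B$ so large that (10) and (16) make $\tilde u-\hat u$ tend to zero in $C^{n}$ near the particle as $L\to\infty$. The field $\bar\omega$ vanishes at the final time. Hence (12) and Lemma 2 give
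$$
|J(\xi)-\xi|\le C(|\xi|^2+\eta')+o(1).
$$
Choose $\rho_0$ small, then $\eta'$ small, then $L$ large, so that the right side is at most $\rho_0/4$.

Next we bound the variation of $J$. The $L^2$ estimate behind (9) shows that the vorticities for $\xi$ and $\xi'$ differ by at most $C|\xi-\xi'|$ in $L^2$. Interpolation with the $H^3$ bound shows that the velocities in $L^\infty$, and hence the particle positions, differ by at most $C|\xi-\xi'|^{1-\epsilon}$. When $|\xi-\xi'|\le\delta$, the two balls of Lemma 3 nearly coincide, and (16) gives
$$
|J(\xi)-J(\xi')|\le L^{C}|\xi-\xi'|^{1-\epsilon}. \tag{17}
$$
In particular $J$ is continuous. Apply Brouwer's theorem to $\xi\mapsto y+\xi-J(\xi)$. It shows that every $y$ with $|y|\le\rho_0/2$ equals $J(\xi)$ for some $|\xi|\le3\rho_0/4$.

Consider the box
$$
\mathcal Q=\{y:\ |y_j|\le c_0r^{h-j}\},\qquad c_0=\min\big(\rho_0/(2n),\,1/10\big).
$$
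It contains at least $C^{-1}r^{\kappa(h)}\delta^{-n}$ points of the lattice $\delta\mathbb Z^n$. Pick a preimage of each. By (17), the ball of radius $\delta^{1+2\epsilon}$ about each preimage is mapped to within $\delta/3$ of its lattice point. These balls are therefore disjoint and are mapped into $2\mathcal Q$. Their total volume is at least $C^{-1}r^{\kappa(h)}\delta^{2n\epsilon}$.

Let $G_a$ be the event that all three stages succeed and $J(\xi)\in2\mathcal Q$. With $\Gamma=4\gamma/\beta$, we have shown that, uniformly in $a$,
$$
\mathbb P(G_a)\ge L^{-C}\,\delta^{\Gamma+2n\epsilon}\,r^{\kappa(h)}. \tag{18}
$$
On $G_a$, Taylor's formula and Lemma 3 give, for $|s|\le r$ and $r$ small,
$$
|\tilde u_c(X+s\mathbf e_1)-\tilde u_c(X)|\le2c_0(e-1)\delta+L^Cr^{n+1}\le\delta/2 .
$$

It remains to pass to the stationary solution $\omega$ driven by the same forcing. By (4), the event $\|\omega(0)\|_0\le C$ has probability at least $1/2$, and it is independent of the forcing. If this event and some $G_a$ occur, (9) shows that $v=u(t_*)-\tilde u(t_*)$ satisfies
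$$
\|v\|_1\le Ce^{-\beta L/2}\le C\delta^2 .
$$
For every finite $M\ge2$, the fundamental theorem of calculus and the embeddings $H^1\subset L^M\cap L^{2M-2}$ give
$$
\int\max_{x_1}|v|^M\,dx_2\le C\|v\|_{L^M}^M+M\|v\|_{L^{2M-2}}^{M-1}\|\nabla v\|_{L^2}\le C_M\|v\|_1^M .
$$
Hence $|v|<\delta/4$ on all horizontal lines except a family of total area at most $C_M\delta^M$.

The map $a\mapsto X(t_*)$ preserves area. Averaging over $a$ and using stationarity, we obtain
$$
\Pi_\nu(r,\delta)\ge\tfrac12\inf_a\mathbb P(G_a)-C_M\delta^M .
$$
Take $M$ large and use (18). Since $\epsilon$ is arbitrary, the inequality in Theorem 1(a) follows.

### F. Strong friction

Rescaling time and vorticity by $\beta$ changes the friction to 1 and the forcing to $\varepsilon W$, with $\varepsilon=\beta^{-3/2}$. Exponents are unchanged. Repeat Lemma 1 on blocks of a fixed integer length $\ell$, with $b$ replaced by $\ell^{-1}b(t/\ell)$. Put $\eta=\varepsilon\sqrt\ell$, and require the deviation from $Y_i$ to have the form $\eta V(t/\ell)$ with $V\in S_1$. By Brownian scaling, the probability of this tube about zero is independent of $\ell$ and $\varepsilon$.

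The linear response $z'$ to the deviations has $\|z'\|_4\le C\eta$. Integrating its equation over a block gives $\|\int z'dt\|_4\le C\eta$ as well. Both constants are independent of $\ell$. All other errors in the induction are $O_{\ell,M_0}(\eta^2)$. So for small $\varepsilon$ the induction closes with $M_0$ independent of $\ell$.

Relative to $\varepsilon W$, the squared Cameron–Martin norm of $Y_i$ is at most $C\varepsilon^{-2}\ell\,(M_0\eta/\ell)^2=CM_0^2$. Thus $\gamma\le C/\ell$ once $\varepsilon$ is small enough. The later stages are unchanged, and $\ell$ is arbitrary. Hence $\Gamma\to0$ as $\beta\to\infty$. ∎

## V. Flat segments are rare

We now prove Theorem 1(b). A small change in the recent forcing can add a prescribed polynomial to the velocity near a particle. Many different polynomials give disjoint outcomes, and none of these outcomes can then be too likely.

Short-time and Girsanov arguments for densities appear in [12], and finite dimensional feedback is standard in coupling proofs [13]. Here the feedback cancels the pressure generated far from the particle.

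### A. A weighted estimate for the pressure

Let $q=1$, $1<h\le N$, $0<\epsilon<1/10$ and $\nu\le r^2$. Let $d$ be the largest integer strictly below $h$, and fix an even $m>4(h+1)/\epsilon$.

Because the forcing has order $N\ge d+1$, the derivatives at zero of a forced stream function can be prescribed up to order $d+1$. There is therefore a linear map $\Phi$, from divergence-free polynomial fields of degree at most $d$ to a finite span of forced velocity modes, with
$$
\Phi P=P+O(|x|^{d+1}).
$$

For a center $X$, put
$$
\varrho^2=r^2+4\sum_{i=1}^2\sin^2\frac{x_i-X_i}2,\qquad\|g\|_*=\|\varrho^{-h}g\|_{L^m}.
$$
Then $\varrho$ is comparable to $r+|x-X|$, with $|\nabla\varrho|\le C$ and $|\nabla^2\varrho|\le C/\varrho$. Let $Q=\nabla\Delta^{-1}{\rm div}$.

**Lemma 4.** *For small $r$ there is a linear map $\mathsf N$, with values in the range of $\Phi$ translated to $X$, such that*
$$
\|\mathsf Ng\|_{L^2}+\|Qg-\mathsf Ng\|_*\le r^{-\epsilon}\|g\|_* .
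$$

*Proof.* Take $X=0$. The field $Q(g1_{|x|>r})$ is smooth and divergence free near zero. Let $\mathsf Ng$ be $\Phi$ applied to its Taylor polynomial of degree $d$.

The piece $g1_{|x|\le r}$ contributes at most $C\|g\|_*$, by the Calderón–Zygmund inequality.

Now consider $g_R=g1_{R<|x|\le2R}$, with $R=2^ir$, and put $G=r^{-2/m}\|g\|_*$. The $j$th derivatives of the kernel of $Q$ are $O(|x|^{-2-j})$. Therefore
$$
|\nabla^jQg_R|\le CR^{h-j}G\qquad\text{on }|x|\le R/2 .
$$
This gives $\|\mathsf Ng_R\|_{L^2}\le CG$. On $|x|\le R/2$, Taylor's formula and $d+1\ge h$ give
$$
|Qg_R-\mathsf Ng_R|\le CGR^{h-d-1}|x|^{d+1}\le CG|x|^h .
$$
On $|x|>R/2$, we have $|\mathsf Ng_R|\le CG\sum_{j\le d}R^{h-j}|x|^j\le CG|x|^h$. In that region the weighted norm of $Qg_R$ is at most $CR^{-h}\|g_R\|_{L^m}\le C\|g\|_*$.

There are $O(\log(1/r))$ pieces and $2/m<\epsilon$. Summing proves the lemma. ∎

### B. Adding a polynomial

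Put $\tau=r^{6\epsilon}$, and let $n$ now denote the number of positive integers $i\le h-4\epsilon$. Assume $n\ge1$. Let $P_i=(x_1^i,-ix_1^{i-1}x_2)$ if $c=1$, and $P_i=(0,x_1^i)$ if $c=2$.

Let $u$ be the stationary flow, and $X(t)$ its particle starting at $a$. For $|\lambda_i|\le r^{h-i}/(2n)$, define
$$
\phi(x,t)=\sum_{i=1}^n\lambda_i(\Phi P_i)(x-X(t)),\qquad \mathsf p_\lambda(s)=\sum_{i=1}^n\lambda_is^i .
$$
From now on the weight and $\mathsf N$ are centered at $X(t)$. We have $|\lambda|\le Cr^{4\epsilon}$, and $|\nabla^j\phi|\le C\varrho^{h-j}$ for $j\le2$.

Let $u^\lambda=u+v$ have the same initial condition and noise as $u$, and the additional velocity force
$$
\mathsf f=\tau^{-1}\phi-\mathsf Ng,\qquad g=v\cdot\nabla(u+u^\lambda).
$$
Switch this force off at the first time $\theta$ at which the $W^{1,M}$ norm of $u$ or $u^\lambda$ reaches $r^{-\epsilon/2}$. The feedback has finite rank and is locally Lipschitz in $v$. For $\nu>0$ it therefore defines a unique adapted solution.

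Choose $M$ large in terms of $h,\epsilon,m$. Before time $\theta$, the Morrey and Chebyshev inequalities give, for small $r$,
$$
\|u\|_{C^{1/2}}\le r^{-\epsilon},\qquad|u(x)-u(x')|\le r^{-\epsilon}\big(|x-x'|+r^{h+1}\big),\qquad\big\|\nabla u\,1_{|\nabla u|>r^{-\epsilon}}\big\|_{L^m}\le r^{h+1}. \tag{19}
$$
The same bounds hold for $u^\lambda$. Splitting the gradients into a bounded part and a small part, in the spirit of Yudovich's uniqueness argument, yields
$$
\|v\cdot\nabla u\|_*+\|v\cdot\nabla u^\lambda\|_*\le Cr^{-\epsilon}(1+\|v\|_*). \tag{20}
$$

Since ${\rm div}(u\cdot\nabla v)={\rm div}(v\cdot\nabla u)$, the pressure force in the equation for $v$ is $Qg$. Write $v=(t/\tau)\phi+e$. Then $e(0)=0$ and
$$
(\partial_t+u\cdot\nabla+D)e=-v\cdot\nabla u^\lambda+(Qg-\mathsf Ng)-\frac t\tau\big[(u-u(X))\cdot\nabla\phi+D\phi\big].
$$
By (19), $|u-u(X)|\le Cr^{-\epsilon}\varrho$. Lemma 4, (20) and $\nu\le r^2$ then bound the right side in $\|\cdot\|_*$ by $Cr^{-2\epsilon}(1+\|e\|_*)$.

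Multiply by $\varrho^{-mh}|e|^{m-2}e$ and integrate. Transport of the weight contributes at most $Cr^{-\epsilon}\|e\|_*^m$. Viscosity contributes at most $C\nu r^{-2}\|e\|_*^m$. Gronwall's inequality gives, for $t\le\min(\tau,\theta)$,
$$
\|e\|_*\le C\tau r^{-2\epsilon}=Cr^{4\epsilon}.
$$
Consequently $\|\mathsf Ng\|_{L^2}\le Cr^{-2\epsilon}$, and the following deterministic bound holds:
$$
\int_0^\tau\|\mathsf f\|_{L^2}^2\,dt\le C\big(|\lambda|^2/\tau+\tau r^{-4\epsilon}\big)\le Cr^{2\epsilon}. \tag{21}
$$

On $|x-X|\le3r$, the $L^m$ norm of $e$ is at most $Cr^{h+4\epsilon}$, and its $C^{1/2}$ norm is at most $Cr^{-\epsilon}$. It follows that
$$
|e|\le r^{h+3\epsilon}\qquad\text{on }|x-X|\le2r. \tag{22}
$$
Indeed, if (22) failed at one point, then $|e|\ge r^{h+3\epsilon}/2$ on a ball of radius $r^{2(h+4\epsilon)}/C$. By the choice of $m$, this contradicts the $L^m$ bound.

Let $X^\lambda$ be the particle of $u^\lambda$ starting at $a$. Since $\phi(X)=0$, (19) and (22) give $|X^\lambda-X|\le C\tau r^{h+3\epsilon}$.

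Denote by $f$ and $f^\lambda$ the increment profiles of $u$ and $u^\lambda$ at time $\tau$, each based at its own particle. Taylor's formula for $\phi$ has error at most $C|\lambda|r^{d+1}\le Cr^{h+4\epsilon}$. Together with (19) and (22), this shows that on $\{\theta>\tau\}$,
$$
\max_{0\le s\le r}|f^\lambda-f-\mathsf p_\lambda|\le Cr^{h+3\epsilon}<r^{h+\epsilon}. \tag{23}
$$

### C. Counting the alternatives

Write $O(r^\infty)$ for quantities smaller than every power of $r$, uniformly in $a$, $\lambda$ and $\nu$.

The force $\mathsf f$ lies in a fixed finite span of forced modes. By Girsanov's theorem, $(u^\lambda,X^\lambda)$ has the law of $(u,X)$ under a measure $\mathcal E\,d\mathbb P$. By (21), the martingale part of $\log\mathcal E$ has quadratic variation at most $Cr^{2\epsilon}$. Hence $\mathbb P(\mathcal E<1/2)=O(r^\infty)$. For every set $S$ of paths,
$$
\mathbb P\big((u^\lambda,X^\lambda)\in S\big)\le2\,\mathbb P\big((u,X)\in S\big)+O(r^\infty). \tag{24}
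$$
Together with (5), this gives $\mathbb P(\theta\le\tau)=O(r^\infty)$.

Restrict each $\lambda_i$ to the lattice $C_2r^{h+\epsilon-i}\mathbb Z$. There are at least $C^{-1}r^{-n\epsilon}$ admissible vectors $\lambda$. If $C_2$ is large, equivalence of norms on polynomials shows that the events
$$
E_\lambda=\Big\{\max_{[0,r]}|f-\mathsf p_\lambda|<2r^{h+\epsilon}\Big\}
$$
are disjoint. All of them lie in $\{\max|f|<r^h\}$. By (23) and (24), for each $\lambda$,
$$
\mathbb P\big(\max|f|<r^{h+\epsilon}\big)\le2\,\mathbb P(E_\lambda)+O(r^\infty).
$$

Sum over $\lambda$ and average over $a$. The map $a\mapsto X(\tau)$ preserves area, so
$$
\Pi_\nu(r,r^{h+\epsilon})\le Cr^{n\epsilon}\,\Pi_\nu(r,r^h)+O(r^\infty).
$$
This is also trivially true when $n=0$.

Iterate in steps of $\epsilon$ from exponents near 1 up to $h$. The number of steps does not depend on $r$. As $\epsilon\to0$, the accumulated power of $r$ tends to
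$$
\int_1^h\lfloor s\rfloor\,ds=\kappa(h).
$$
This proves Theorem 1(b). Replacing $[0,r]$ by $[-r,0]$ gives the backward version. ∎

## VI. Conclusion

The failure of bifractality reported in [3,4] is a property of the Navier–Stokes equations with linear friction, and it survives the inviscid limit. With ordinary viscosity and all modes forced, the inverse exponents grow as $\sqrt{2p}$, with a coefficient that depends on neither the friction nor the forcing spectrum.

The proof also identifies a mechanism. A particle that escapes stretching for a time of order $\log(1/\delta)$ sits in a region where the flow is smooth to all orders, up to an error below the threshold. Such histories have only a power-law cost, and they make arbitrarily large exponents $h$ available. A random-phase signal with the same spectrum contains no record of them.

Several limits should be kept in mind.

* The results concern ensemble averages as $\delta\to0$. Large $h$ corresponds to negative dimensions in Mandelbrot's sense, which a few snapshots will not sample. We do not claim a quantitative fit to the data of [4].
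* We have not computed $\Gamma$. At finite friction we have not shown that $\chi_-=\chi_+$ for $p>1$.
* The lower bound on the exponents needs ordinary viscosity. For band-limited forcing it stops growing at a finite order.
* The hypofriction of run D, the second differences and the temporal statistics studied in [4] are not treated.
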